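\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\0}{\mathbf{0}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\GNP}{\mathrm{GNP}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vrt}{Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
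\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notations}[theorem]{Notations}

\begin{document}

\title[Limits of Newton polygons of exponential sums]
{Limits of Newton polygons of exponential sums:\\ counterexamples and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T23, 11L07, 14F30}

\begin{abstract}
Let $\Delta$ be an integral polytope containing the origin, and let $\A_V^J$ be a family of Laurent polynomials with Newton polytope $\Delta$, with free coefficients on $J$ and prescribed coefficients on $V$. The main theorem of H.~J.~Zhu's paper arXiv:1211.5875 makes two assertions about every $f$ in a dense open subset of $\A_V^J(\bar\Q)$, under a hypothesis on generators of the monoid of $\Delta$. The Newton polygon $\NP(\bar f)$ of the $L$-function of $f$ modulo a prime over $p$ should be the generic one for large $p$, and it should tend to the Hodge polygon $\HP(\Delta)$. We show that both assertions are false, so the theorem cannot be proved as stated. One of the counterexamples, a $4$-dimensional simplex, also disproves Wan's conjecture on the limit of generic Newton polygons.

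We then give a short proof of a corrected theorem. Suppose that the cone of $\Delta$ is unimodular, that its monoid is generated by points of weight less than $1/2$, and that $J$ contains these generators and their pairwise sums. Then $\NP(\bar f)=\HP(\Delta)+O(1/p)$ on a dense open set defined over $\Q$. The facets of $\Delta$ need not be simplices, and the open set is described by the critical points of $f$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Delta\subset\R^n$ is an $n$-dimensional convex polytope with integral vertices and with $\0\in\Delta$. Let $\Vrt(\Delta)$ be its set of nonzero vertices, $C(\Delta)$ the cone it spans, and $S=C(\Delta)\cap\Z^n$. The {\em weight} $w(u)$ of $u\in S$ is the least $c\geq0$ with $u\in c\Delta$. For a Laurent polynomial $f=\sum a_jx^j$ and $\delta\subset\R^n$, put $f_\delta=\sum_{j\in\delta}a_jx^j$. We call $f$ {\em regular} if $\Delta$ is the convex hull of its support and $\0$, and if $f_\delta$ has no geometric critical point in $\G_m^n$ for any face $\delta$ of $\Delta$ missing $\0$.

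Fix a nontrivial character $\psi$ of $\F_p$. For $\bar f$ over $\F_q$, where $q=p^a$, put
$$
S_m^*(\bar f)=\sum_{x\in(\F_{q^m}^*)^n}\psi(\Tr_{\F_{q^m}/\F_p}\bar f(x)),
\qquad
L^*(\bar f;T)=\exp\sum_{m\geq1}S_m^*(\bar f)\frac{T^m}{m}.
$$
The {\em Hodge polygon} $\HP(\Delta)$ is the convex polygon starting at $(0,0)$ whose slopes $\beta$, counted with multiplicity, are given by
\begin{equation}\label{E:HP}
\sum_\beta T^\beta=(1-T)^n\sum_{u\in S}T^{w(u)}.
\end{equation}
They lie in $[0,n]$. We regard polygons as functions, and we rely on the following classical results.

\begin{theorem}\label{T:basic}
Let $\bar f$ be regular over $\F_q$.
\begin{enumerate}
\item (Adolphson--Sperber \cite{AS89}, Denef--Loeser \cite{DL91})
The $\ell$-adic cohomology $H^i_c(\G_m^n\otimes\bar\F_q,\cL_\psi(\bar f))$ vanishes for $i\neq n$, and $L^*(\bar f;T)^{(-1)^{n-1}}$ is a polynomial of degree $n!\Vol(\Delta)$. Its $q$-adic Newton polygon $\NP(\bar f)$ lies on or above $\HP(\Delta)$ and has the same endpoints.
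\item (Deligne \cite{Del80})
Each reciprocal root has complex absolute value $q^{i/2}$ for some $i\in\Z$.
\item (Grothendieck--Katz \cite{Kat79}; see \cite{Wan04})
An irreducible family of regular polynomials over $\bar\F_p$ has a lowest Newton polygon, which is attained on a dense open set.
\end{enumerate}
\end{theorem}

Let $J$ and $V$ be disjoint subsets of $\Delta\cap\Z^n$, and fix $c_j\in\Q$ for $j\in V$. Let $\A_V^J$ be the affine space of polynomials
$$
f=\sum_{j\in J}a_jx^j+\sum_{j\in V}c_jx^j .
$$
We always assume that its open subset of regular members is nonempty. Write $\GNP(\A_V^J,\bar\F_p)$ for the lowest Newton polygon of its regular members over $\bar\F_p$.

The main theorem of Zhu \cite[Theorem 1.6]{Zhu12} has the following hypothesis.
\begin{itemize}
\item[(Z)] The facets of $\Delta$ missing $\0$ are simplices, $\Vrt(\Delta)\subseteq V$, the points of $J$ have weight $<1$, and $J\cup\Vrt(\Delta)$ generates all but finitely many elements of the monoid $S$.
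\end{itemize}
It states that there is then a dense open $\cU\subseteq\A_V^J$ over $\Q$ such that every $f\in\cU(\bar\Q)$ satisfies
\begin{itemize}
\item[(A)] $\NP(\bar f)=\GNP(\A_V^J,\bar\F_p)$ for all large $p$;
\item[(B)] $\lim_{p\to\infty}\NP(\bar f)=\HP(\Delta)$.
\end{itemize}
Here $\bar f$ is the reduction of $f$ at a prime over $p$. Theorem 1.3 of \cite{Zhu12} treats the case in which $V=\Vrt(\Delta)$ and $J$ consists of all lattice points of weight $<1$.

Our aim was a simpler proof of this theorem at full strength. There is none, because (A) and (B) are both false.

\begin{theorem}\label{T:B}
Let $\Delta\subset\R^4$ be the simplex with vertices
$$
\0,\quad(1,0,0,0),\quad(0,1,0,0),\quad(-1,-1,5,0),\quad(0,0,1,3).
$$
Let $V=\Vrt(\Delta)$ and $J=(\Delta\cap\Z^4)-V$. Then {\rm(Z)} holds, and $J\cup V$ generates all of $S$. For every prime $p\equiv-1\bmod15$, every $\bar f$ over $\bar\F_p$ with Newton polytope $\Delta$ is regular and satisfies
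$$
\max\bigl(\NP(\bar f)-\HP(\Delta)\bigr)\geq\tfrac1{30}.
$$
\end{theorem}

This contradicts Theorems 1.3, 1.6, 1.9 and 1.10 of \cite{Zhu12}. It also disproves Conjecture 1.11 of Wan \cite{Wan04}, which predicts that the generic Newton polygon tends to $\HP(\Delta)$ whenever $\Delta\cap\Z^n$ generates all but finitely many elements of $S$.

\begin{theorem}\label{T:A}
The family
\begin{equation}\label{E:familyA}
x^4+x^4y^{16}+x^2(b_1y+b_3y^3+b_5y^5+b_7y^7)+x(a_0+a_1y+\cdots+a_4y^4)
\end{equation}
satisfies {\rm(Z)}. It has a Zariski dense set of members $f$ over $\Q(\sqrt{-1})$ such that $\NP(\bar f)\neq\GNP(\A_V^J,\bar\F_p)$ for all large primes $p\equiv3\bmod16$.
\end{theorem}

Our replacement for the theorem is the following. We call $C(\Delta)$ {\em unimodular} if $S\cong\Z_{\geq0}^d\times\Z^{n-d}$ for some $d$. This holds in particular when $\0$ is interior to $\Delta$.

\begin{theorem}\label{T:main}
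Suppose that $C(\Delta)$ is unimodular, that the monoid $S$ is generated by a set $\Sigma$ of nonzero points of weight $<1/2$, and that $J$ contains the nonzero points of $\Sigma\cup(\Sigma+\Sigma)$. Then there is a dense open $\cU\subseteq\A_V^J$ over $\Q$ with the following property. For each $f\in\cU(\bar\Q)$ there is a constant $c$ such that, at every prime over a large enough $p$,
$$
\HP(\Delta)\leq\GNP(\A_V^J,\bar\F_p)\leq\NP(\bar f)\leq\HP(\Delta)+\frac{c}{p-1}.
$$
\end{theorem}

Thus (B) holds, and (A) holds up to $O(1/p)$. Compared with (Z), we ask more of the cone and of $J$. On the other hand the facets are arbitrary, and coefficients on them may be either prescribed or free. We make no claim for other cones, and we do not claim exact equality in (A).

\begin{examples}
Let $J$ contain all lattice points of weight $<1$. Theorem \ref{T:main} then applies to the following.
\begin{enumerate}
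\item[(a)] Polynomials in $n$ variables of total degree $d\geq3$, with any prescribed regular leading form.
\item[(b)] The boxes $\prod[0,d_i]$ and $\prod[-d_i,d_i]$ with all $d_i\geq3$.
\item[(c)] All large dilates of any polytope with $\0$ in its interior.
\end{enumerate}
Taking $J=\Delta\cap\Z^n$ proves Wan's conjecture for these polytopes.
\end{examples}

The set $\cU$ comes from a condition on $f$ that does not mention any prime. Put $\theta_i=x_i\,\partial/\partial x_i$. For a face $\tau$ of $C(\Delta)$, possibly $C(\Delta)$ itself, let $Z_\tau$ be the set of critical points of $f_\tau$ on the torus with character group $\Z^n\cap\R\tau$.

\begin{definition}
A regular $f$ over an algebraically closed field $K$ of characteristic $0$ is {\em in general position} if the following hold for every face $\tau$.
\begin{itemize}
\item[(G1)] The ring $A=K[S]/(\theta_1f,\ldots,\theta_nf)$ is reduced.
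\item[(G2)] Distinct subsets $Z'\subseteq Z_\tau$ of equal size have distinct sums $\sum_{P\in Z'}f_\tau(P)$.
\item[(G3)] For each set $I\subset S\cap\tau$ of points of weight $\leq n$, the minors $\det(P^u)_{P\in Z',u\in I}$, with $Z'\subseteq Z_\tau$ and $|Z'|=|I|$, are all zero or all nonzero.
\end{itemize}
\end{definition}

\begin{theorem}\label{T:criterion}
If $f$ over $\bar\Q$ is in general position, then $\NP(\bar f)=\HP(\Delta)+O(1/p)$, uniformly in the prime over $p$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item
For generic polynomials in one variable, (A) and (B) are theorems of Zhu \cite{Zhu03,Zhu04}. Blache \cite{Bla11} obtained limit theorems for sums of one-variable polynomials. Wan \cite{Wan93} proved generic equality with $\HP(\Delta)$ for large $p$ in a suitable residue class. Recently Ren \cite{Ren26} proved, for every $\Delta$ and with all coefficients free, that the generic slopes corresponding to Hodge slopes below $1$ converge with error $O(1/p)$. Our examples do not affect these results. Theorem \ref{T:main} differs from Ren's in treating all slopes and a fixed $f$, for a smaller class of polytopes.
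\item
We bound the order of vanishing of a determinant by means of a differential equation, and never expand the determinant. This idea goes back to Igusa \cite{Igu58}; see also Katz \cite{Kat72} and Adolphson--Sperber \cite{AS14}. Lemma \ref{L:dwork} is a form modulo $p$ of relations due to Dwork \cite{Dw64}. Proposition \ref{P:generic} adapts the uniform position argument of Harris \cite{Har80}, and Katz \cite{Kat90} uses conditions like (G2) to compute differential Galois groups. The induction on faces is Wan's boundary decomposition \cite{Wan93}. The first half of Lemma \ref{L:polygon} is the rigid transform of \cite[Section 5]{Zhu12}, which we reprove. No result of \cite{Zhu12} is assumed.
\end{enumerate}
\end{remark}

\begin{notations}
Fix an integer $D\geq1$ with $w(S)\subset\frac1D\Z$. We keep the same $D$ when passing to a face. The letter $k$ denotes an element of $\frac1D\Z_{\geq0}$, and a subscript $\leq k$ restricts to weights at most $k$. Let $S^\circ$ be the set of points of $S$ interior to $C(\Delta)$. For a module generated by elements indexed by $S$, a superscript $\circ$ denotes the submodule generated by those indexed by $S^\circ$.
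\end{notations}

\noindent{\bf Plan of the article.}
Section \ref{S:toolbox} shows that the generic member of the family in Theorem \ref{T:main} is in general position. Section \ref{S:cyclic} uses general position to find a cyclic vector for a connection in characteristic $0$. Section \ref{S:dwork} reduces this modulo $p$ to bound minors of Dwork's matrix, and Section \ref{S:fredholm} passes from minors to polygons. The theorems are proved in Section \ref{S:proof}. The proof of Theorem \ref{T:B}, in Section \ref{SS:B}, can be read without Sections \ref{S:toolbox}--\ref{S:fredholm}.

\section{Jacobian rings and critical points: a toolbox}\label{S:toolbox}

\subsection{Preliminaries}

Let $G=\bigoplus_{u\in S}\Z y^u$ be the ring, graded by weight, in which $y^uy^v=y^{u+v}$ if $w(u+v)=w(u)+w(v)$ and $y^uy^v=0$ otherwise. It is finitely generated. Let $f=\sum a_jx^j$ be regular over a field $K$ of characteristic $0$. With the convention $j_0=D$, put
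$$
\ell_i=\sum_{w(j)=1}j_ia_jy^j\quad(0\leq i\leq n),
\qquad
Q=(G\otimes K)/(\ell_1,\ldots,\ell_n).
$$
By Kouchnirenko's theorem (\cite{Kou76}, \cite[Section 2]{AS89}), $\ell_1,\ldots,\ell_n$ is a regular sequence. The Hilbert series of $Q$ is therefore \eqref{E:HP}, and $Q$ vanishes in weights $>n$. Choose a monomial basis $(y^b)_{b\in B^\circ}$ of $Q^\circ$ with $B^\circ\subset S^\circ$, and extend it to a monomial basis $(y^b)_{b\in B}$ of $Q$.

\begin{lemma}\label{L:basis}
Let $K'$ be a $K$-algebra and $N$ a free $K'$-module with basis $(e_u)_{u\in S}$, filtered by weight. Let $\delta_1,\ldots,\delta_n$ be commuting endomorphisms of $N$ that raise weights by at most $1$ and induce multiplication by $\ell_1,\ldots,\ell_n$ on $\mathrm{gr}\,N=G\otimes K'$. Then $N/\sum\delta_iN$ is free with basis $(e_b)_{b\in B}$.
\end{lemma}

\begin{proof}
The Koszul complex of the $\delta_i$ has an exhaustive filtration, bounded below, whose graded complex is the Koszul complex of the $\ell_i$. The latter has homology in one degree only. Hence $\mathrm{gr}(N/\sum\delta_iN)=Q\otimes K'$.
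\end{proof}

In particular $(x^b)_{b\in B}$ is a basis of $A$. The torus orbits of $X=\Spec K[S]$ correspond to the faces $\tau$, and the points of $\Spec A$ in the orbit of $\tau$ form the set $Z_\tau$. We write $Z$ for $Z_{C(\Delta)}$. Each $f_\tau$ is regular for $\Delta\cap\tau$, and its ring $A_\tau$ is a quotient of $A$. So if $f$ is in general position, then so is $f_\tau$.

\subsection{Uniform position}

\begin{proposition}\label{P:generic}
Under the hypotheses of Theorem \ref{T:main}, there is a dense open $\cU\subseteq\A_V^J$ over $\Q$ all of whose members are in general position.
\end{proposition}

\begin{proof}
The members in general position form a constructible set defined over $\Q$. So it suffices to treat the geometric generic member, and we may work over $\C$. Let $W\subseteq\A_V^J$ be the regular locus, and choose coordinates in which $X=\A^d\times\G_m^{n-d}$.

The monomials $x^h$ with $h\in\Sigma$ embed $X$ in an affine space. Let $\cP$ be the space of polynomials of degree $\leq2$ in these monomials, with the constant term removed. Its elements have weight $<1$, so $W+\cP=W$. A quadratic polynomial on an affine space can have any gradient and Hessian at one point, or any gradients at two points. Since $X$ is smooth, it follows that
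\begin{itemize}
\item[(i)] elements of $\cP$ have arbitrary first and second derivatives at a given point of $X$;
\item[(ii)] elements of $\cP$ have arbitrary differentials at two given distinct points of $X$.
\end{itemize}

{\em The monodromy group is symmetric.}
Let $Y=\{(f,P)\in W\times X: df(P)=0\}$. By (i) it is open in an affine bundle over $X$, so it is smooth and irreducible of dimension $\dim W$. At every point of $W$ the ring $Q$ vanishes in weights $>n$. By Nakayama's lemma the monomials of weight $\leq n$ therefore span $\cO_W[S]/(\theta_1f,\ldots,\theta_nf)$, and so $\pi:Y\to W$ is finite. Its generic fibre is reduced and lies in the torus; it is the set $Z$. By (ii) the complement of the diagonal in $Y\times_WY$ is irreducible. Hence monodromy is doubly transitive on $Z$.

The Jacobian of $\pi$ cuts out the divisor $Y_1=\{\det\Hess f(P)=0\}$. By (i) the map $(f,P)\mapsto\Hess f(P)$ from $Y$ to symmetric matrices is smooth and surjective, so $Y_1$ is nonempty and reduced. Thus $\pi$ has ramification index $2$ at general points of $Y_1$.

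Let $f$ be a general point of a component of the divisor $\pi(Y_1)$. Let $(f,P)\in Y_1$, and let $v\neq0$ be in the kernel of $\Hess f(P)$. A tangent vector $(\varphi,v')$ to $Y$ at this point satisfies $d\varphi(P)+\Hess f(P)v'=0$, whence $d\varphi(P)v=0$. By generic smoothness, the tangent hyperplane of $\pi(Y_1)$ at $f$ is therefore $\{\varphi:d\varphi(P)v=0\}$. By (ii) this hyperplane determines $P$. So only one point over $f$ is ramified, and the local monodromy is a transposition. A doubly transitive group containing a transposition is the full symmetric group.

{\em The three conditions.}
Now let $f$ be generic. Monodromy permutes the minors in (G3) transitively up to sign, which proves (G3) for $Z$. Suppose that distinct subsets $Z',Z''$ of equal size have the same sum. Choose $P\in Z'-Z''$ and $P'\in Z''-Z'$. Applying the transposition $(P\,P')$ and subtracting gives $f(P)=f(P')$. As $P$ is critical, $\partial f(P)/\partial a_h=P^h$. Hence $P^h=P'^h$ for all $h\in\Sigma$, so $P=P'$, a contradiction. This proves (G2) for $Z$.

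For each face $\tau\neq\{\0\}$, the family of the $f_\tau$ satisfies the same hypotheses with $\Sigma\cap\tau$. So (G2) and (G3) hold for $Z_\tau$, and its points are nondegenerate critical points. For $\tau=\{\0\}$ there is nothing to prove.

Finally, let $x_i$ be a coordinate vanishing on the orbit of $\tau$. By (i), the pairs $(f,P)$ with $P\in Z_\tau$ and $(\partial f/\partial x_i)(P)=0$ form a set of dimension $\dim W-1$. For generic $f$, therefore, $\theta_if$ is $x_i$ times a unit near each $P\in Z_\tau$. The local ring of $A$ at $P$ is then that of the critical scheme of $f_\tau$, which is reduced. This proves (G1).
\end{proof}

\section{A cyclic vector in characteristic zero}\label{S:cyclic}

Let $f$ over $\bar\Q$ be in general position. Take a number field $K$ over which $f$ and the points of $\Spec A$ are defined. Let $\cO$ be the ring of integers of $K$ with one integer inverted, chosen so that $f$ has coefficients in $\cO$ and so that $B$ and $B^\circ$ index bases of $(G\otimes\cO)/(\ell_1,\ldots,\ell_n)$ and of its interior part. This is possible because the finitely many generators of $G$ are nilpotent in $Q$, so that this ring becomes a finite $\cO$-module after inverting an integer.

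Let $t$ be a variable, and put
$$
e_u=t^{Dw(u)}x^u,\qquad R=\bigoplus_{u\in S}\cO[t]e_u,\qquad g=t^Df=\sum_ja_jt^{D(1-w(j))}e_j .
$$
Then $R$ is a ring, with
\begin{equation}\label{E:product}
e_ue_v=t^{D(w(u)+w(v)-w(u+v))}e_{u+v}.
\end{equation}
Let $\theta_0=t\,\partial/\partial t$, with $x$ held fixed. The operators $\nabla_i=\theta_i+\theta_i(g)$, for $0\leq i\leq n$, commute and preserve $R^\circ$. Put
$$
\cH=R/(\nabla_1R+\cdots+\nabla_nR).
$$
This is a form of the Brieskorn lattice of $f$. By induction on the weight, the $e_b$ with $b\in B$ generate it over the noetherian ring $\cO[t]$.

Fix $k$, let $m=|B^\circ_{\leq k}|$, and put
$$
\cE=\bigwedge\nolimits^m_{\cO[t]}\cH^\circ,\qquad\xi=\bigwedge_{b\in B^\circ_{\leq k}}e_b\in\cE.
$$
The module $\cE$ is finitely generated. The operator $\nabla_0$ acts on it by the Leibniz rule, and $\nabla_0(h\eta)=th'\eta+h\nabla_0\eta$ for $h\in\cO[t]$.

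\begin{proposition}\label{P:cyclic}
Let $\cE'=\sum_{i\geq0}\cO[t]\nabla_0^i\xi$. There are integers $M\geq1$ and $c\geq0$ with $Mt^c\cE\subseteq\cE'$.
\end{proposition}

\begin{proof}
We may assume $m\geq1$. We first work at $t=\infty$. Let $\fo\subset K(t)$ be the local ring of that point, and put
$$
L=\fo[S]\Big/\sum_{i=1}^n(t^{-D}\theta_i+\theta_if)\,\fo[S].
$$
By Lemma \ref{L:basis} this is an $\fo$-lattice in $\cH\otimes K(t)$, and $L/t^{-1}L=A$. The operator $\partial=D^{-1}t^{-D}\nabla_0$ preserves $L$ and induces multiplication by $f$ on $A$.

The submodule $L'=L\cap(\cH^\circ\otimes K(t))$ is a direct summand of $L$, stable under $\partial$. For a proper face $\tau$, deleting the monomials outside $\tau$ maps $L$ to the corresponding free module $L_\tau$ and kills $L'$. So the elements of $L'/t^{-1}L'\subseteq A$ vanish on $Z_\tau$. By (G1) they lie in the factor $K^Z$ of $A$. Hence the reduction of $\bigwedge^mL'$ is a subspace of $\bigwedge^mK^Z$.

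The standard basis of $\bigwedge^mK^Z$ is indexed by the $m$-subsets $Z'\subseteq Z$. In this basis $f$ acts diagonally with eigenvalues $\sum_{P\in Z'}f(P)$, which are distinct by (G2). The vector $\xi'=\bigwedge_{b\in B^\circ_{\leq k}}x^b$, which is a power of $t$ times $\xi$, reduces to the vector of minors $\det(P^b)_{P\in Z',b\in B^\circ_{\leq k}}$. These are not all zero, since the $x^b$ are independent in $A$. By (G3) none is zero. By Vandermonde's determinant the reductions of the $\partial^i\xi'$ span $\bigwedge^mK^Z$, and by Nakayama's lemma the $\partial^i\xi'$ generate $\bigwedge^mL'$.

It follows that $(\cE/\cE')\otimes_{\cO}K$ is a finitely generated torsion $K[t]$-module. Let $h$ generate its annihilator. From $0=\nabla_0(h\eta)=th'\eta+h\nabla_0\eta$ we see that $h$ divides $th'$, so $h$ is a monomial. Clearing denominators for a finite set of generators of $\cE$ finishes the proof.
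\end{proof}

\section{Dwork theory modulo $p$}\label{S:dwork}

\subsection{The trace formula}\label{SS:trace}

Let $\bar f=\sum\bar a_jx^j$ be regular over $\F_q$, and let $\hat a_j\in\Z_q$ be the Teichm\"uller lifts of its coefficients. Let $E(z)=\exp\sum_{\nu\geq0}z^{p^\nu}/p^\nu\in\Z_p[[z]]$. Let $\gamma$ be the zero of $\sum z^{p^\nu}/p^\nu$ with $\ord_p\gamma=1/(p-1)$ and $E(\gamma)=\psi(1)$. We now specialize $t$ to $\gamma^{1/D}$, a uniformizer of $\Z_q[t]$. Let $\sigma$ be the Frobenius automorphism of this ring that fixes $t$. Put
$$
F=\prod_jE(X_j),\qquad X_j=\gamma\hat a_jx^j=\hat a_jt^{D(1-w(j))}e_j .
$$
For $r,s\in S$ let $m_{rs}$ be the coefficient of $e_{pr}$ in $Fe_s$. By \eqref{E:product} it lies in $\Z_q[t]$. Dwork's operator has the matrix $\M=(\gamma^{(p-1)w(r)}m_{rs})_{r,s\in S}$. With $C(T)=\det(1-T\M^{\sigma^{a-1}}\cdots\M^\sigma\M)$, his trace formula (see \cite{AS89,Wan04}) reads
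\begin{equation}\label{E:trace}
L^*(\bar f;T)^{(-1)^{n-1}}=\prod_{i=0}^nC(q^iT)^{(-1)^i\binom ni}.
\end{equation}
The quantities to be estimated are the minors
$$
d_k(\bar f)=\det(m_{rs})_{r,s\in S_{\leq k}}.
$$

\subsection{The differential equation}

Let $f$ be as in Section \ref{S:cyclic}, and let $\bar f$ be its reduction at a prime of $\cO$ with residue field $\F_q$ of large characteristic. We compute over
$$
\Omega=\Z_q[t]/(t^{p-1})=\F_q[t]/(t^{p-1}),
$$
which is also a quotient of $\cO[t]$. Formula \eqref{E:product} makes $\hat R=\prod_{u\in S}\Omega e_u$ a ring, in which each coefficient of a product involves only finitely many coefficients of the factors. The ring $R$ maps to $\hat R$, the operators $\theta_i$ and $\nabla_i$ act on $\hat R$, and $F$ is a unit of $\hat R$.

Let $G_k$ be the quotient of $G\otimes\Omega$ by the weights $>k$. Define
$$
\Phi_k:\hat R\to G_k,\qquad
\Phi_k(\eta)=\sum_{r\in S_{\leq k}}(\text{coefficient of $e_{pr}$ in $F\eta$})\,y^r .
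$$
On $R_{\leq k}$ its matrix is the reduction of $(m_{rs})_{r,s\in S_{\leq k}}$. Let $\ell_i^\sigma=\sum_{w(j)=1}j_i\bar a_j^{\,p}y^j$, and let $t\frac d{dt}$ act on $G_k$ through the coefficients.

\begin{lemma}\label{L:dwork}
Let $p>k$. Then $\Phi_k(R^\circ)=G_k^\circ$, and
$$
\Phi_k\nabla_0=\Bigl(t\frac d{dt}-\ell_0^\sigma\Bigr)\Phi_k,
\qquad
\Phi_k\nabla_i=-\ell_i^\sigma\,\Phi_k\quad(1\leq i\leq n).
$$
\end{lemma}

\begin{proof}
Since $S+S^\circ\subseteq S^\circ$, we have $\Phi_k(R^\circ)\subseteq G_k^\circ$. For $r\in S^\circ_{\leq k}$ we have $\Phi_k(F^{-1}e_{pr})=y^r$, and a long enough finite truncation of $F^{-1}e_{pr}$ has the same image. This proves the first claim.

In the product $e_{pu}e_{pv}$ the exponent of $t$ is a multiple of $p$, so that power of $t$ is $1$ or $0$ in $\Omega$. Comparing with the product in $G$ gives
\begin{equation}\label{E:linear}
\Phi_k(e_{pu}\eta)=y^u\Phi_k(\eta).
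\end{equation}
Logarithmic differentiation of $F$ gives, for $0\leq i\leq n$,
$$
F^{-1}\theta_i(F\eta)=\nabla_i\eta+\sum_{\nu\geq1}\sum_jj_iX_j^{p^\nu}\eta .
$$
Apply $\Phi_k$. Since $\theta_ie_{pr}=0$ in characteristic $p$, the left side gives $t\frac d{dt}\Phi_k(\eta)$ if $i=0$ and gives $0$ otherwise. On the right, $X_j^{p^\nu}$ is $0$ if $w(j)<1$ and is $\bar a_j^{\,p^\nu}e_{p^\nu j}$ if $w(j)=1$. By \eqref{E:linear} the terms with $\nu=1$ give $\ell_i^\sigma\Phi_k(\eta)$. The terms with $\nu\geq2$ have weight at least $p>k$ and vanish.
\end{proof}

\subsection{Boundedness of the minors}

\begin{proposition}\label{P:minor}
Let $f$ over $\bar\Q$ be in general position and fix $k$. Then $\ord_td_k(\bar f)$ is bounded, uniformly at all primes over all large $p$.
\end{proposition}

\begin{proof}
We use induction on $n$ and then on $k$. For $n=0$ the minor is a unit. Put $N=\Phi_k(R_{\leq k})\subseteq G_k$ and $I=\sum_{i=1}^n\ell_i^\sigma G_k$. We find constants $c_1,c_2,c_3$, independent of the prime, such that
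$$
(1)\quad t^{c_1}G_k\subseteq N+G_k^\circ,\qquad
(2)\quad t^{c_2}G_k^\circ\subseteq N+I,\qquad
(3)\quad t^{c_3}I\subseteq N.
$$
Then $t^cG_k\subseteq N$ for $c=c_1+c_2+c_3$, so $d_k(\bar f)$ divides $t^{c|S_{\leq k}|}$ in $\Omega$. Once $p-1>c|S_{\leq k}|$, this gives $\ord_td_k(\bar f)\leq c|S_{\leq k}|$.

(1) If $m_{rs}\neq0$ then $pr-s\in S$, so $s$ lies in every face $\tau$ containing $r$. Moreover $m_{rs}$ then depends only on $\bar f_\tau$. Thus $(m_{rs})$ is block triangular, with one block for the relative interior of each face, and the determinant of the block of $\tau$ divides $d_k(\bar f_\tau)$. By induction on $n$, the principal minor on $S_{\leq k}-S^\circ$ has bounded order. Cramer's rule gives (1).

(2) By the choice of $\cO$, the module $Q_k=G_k/I$ is free over $\Omega$ on $B_{\leq k}$, and its ideal $Q_k^\circ$ is free on $B^\circ_{\leq k}$. By Lemma \ref{L:dwork}, $\Phi_k$ induces a map $\cH\to Q_k$ carrying $\cH^\circ$ onto $Q_k^\circ$. Its $m$-th exterior power is a surjection
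$$
\omega:\cE\to\bigwedge\nolimits^mQ_k^\circ=\Omega .
$$
Multiplication by $\ell_0^\sigma$ raises weights, so it has trace $0$ on $Q_k^\circ$. Lemma \ref{L:dwork} therefore gives
$$
\omega\nabla_0=t\frac d{dt}\,\omega .
$$
Every ideal of $\Omega$ is stable under $t\frac d{dt}$, so $\omega(\cE')=\omega(\xi)\Omega$. For $p\nmid M$, Proposition \ref{P:cyclic} shows that $\omega(\xi)$ divides a fixed power $t^{c_2}$. But $\omega(\xi)$ is the determinant of the vectors $\Phi_k(e_b)$, $b\in B^\circ_{\leq k}$, in $Q_k^\circ$. Cramer's rule gives (2).

(3) If $k<1$ then $I=0$. Otherwise, induction on $k$ gives $c_3$ with $t^{c_3}G_{k-1}\subseteq\Phi_{k-1}(R_{\leq k-1})$. Given $\varphi\in G_k$, choose $\eta\in R_{\leq k-1}$ such that $\Phi_k(\eta)$ and $t^{c_3}\varphi$ agree in weights $\leq k-1$. Then $t^{c_3}\ell_i^\sigma\varphi=\ell_i^\sigma\Phi_k(\eta)=-\Phi_k(\nabla_i\eta)\in N$.
\end{proof}

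\section{Fredholm determinant and Newton polygons}\label{S:fredholm}

\begin{lemma}\label{L:polygon}
Let $\bar f$ be regular over $\F_q$. If $\ord_pd_k(\bar f)\leq\varepsilon<\frac1{2D}$ for all $k\leq n$, then $\NP(\bar f)\leq\HP(\Delta)+2^n\varepsilon$.
\end{lemma}

\begin{proof}
Write $C(T)=\sum C_m(-T)^m$. By the Cauchy--Binet formula,
$$
C_m=\sum_{(I_i)}\prod_{i=0}^{a-1}\det(\M_{I_{i+1},I_i})^{\sigma^i},
$$
where $I_0,\ldots,I_{a-1}$ run over the $m$-subsets of $S$ and $I_a=I_0$. A minor with row set $I$ has $\ord_p$ at least $w(I)=\sum_{r\in I}w(r)$. Hence $\ord_qC_m\geq h_m$, where $h_m=\min_{|I|=m}w(I)$.

Let $m=|S_{\leq k}|$ with $k\leq n$, and put $\varepsilon_k=\ord_pd_k(\bar f)$. Every $m$-subset $I\neq S_{\leq k}$ has $w(I)\geq h_m+1/D$. The term with all $I_i=S_{\leq k}$ has order $a(h_m+\varepsilon_k)$. If exactly $b\geq1$ of the $I_i$ differ from $S_{\leq k}$, then at least $a-2b$ factors have $I_i=I_{i+1}=S_{\leq k}$. Such a term has order at least
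$$
ah_m+b/D+(a-2b)\varepsilon_k>a(h_m+\varepsilon_k).
$$
Therefore $\ord_qC_m=h_m+\varepsilon_k$ for these $m$.

For a convex polygon $\Pi$ starting at $(0,0)$, with slopes $\beta$, put
$$
\Pi^*(\lambda)=\max_x\,(\lambda x-\Pi(x))=\sum_\beta\max(\lambda-\beta,0).
$$
Let $\Pi_C$ be the $q$-adic Newton polygon of $C(T)$, and let $\Pi_S$ have the slopes $w(u)$, $u\in S$. The maximum defining $\Pi_S^*(\lambda)$ is attained at $x=|S_{\leq\lambda}|$. So the estimates above give $0\leq\Pi_S^*(\lambda)-\Pi_C^*(\lambda)\leq\varepsilon$ for $\lambda\leq n$. By \eqref{E:HP} and \eqref{E:trace},
$$
\HP(\Delta)^*(\lambda)-\NP(\bar f)^*(\lambda)=\sum_{i=0}^n(-1)^i\binom ni(\Pi_S^*-\Pi_C^*)(\lambda-i)\leq2^n\varepsilon
$$
for $\lambda\leq n$. By Theorem \ref{T:basic}(1) both polygons have slopes in $[0,n]$, so each is recovered by $\Pi(x)=\max_{0\leq\lambda\leq n}(\lambda x-\Pi^*(\lambda))$. The lemma follows.
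\end{proof}

\section{Proofs of the main theorems}\label{S:proof}

\subsection{The corrected theorem}

\begin{proof}[Proof of Theorems \ref{T:criterion} and \ref{T:main}]
Let $f$ be in general position. Its reductions are regular for large $p$. Since $\ord_pt=1/(D(p-1))$, Proposition \ref{P:minor} gives $\ord_pd_k(\bar f)=O(1/p)$ for all $k\leq n$. Lemma \ref{L:polygon} and Theorem \ref{T:basic}(1) now give Theorem \ref{T:criterion}. Theorem \ref{T:main} follows by taking $\cU$ from Proposition \ref{P:generic}.
\end{proof}

\subsection{Failure of (B) and of Wan's conjecture}\label{SS:B}

The polynomials in Theorem \ref{T:B} are odd up to a constant, so their exponential sums are real. We show that the product of the reciprocal roots is negative. This forces a real root, whose slope is far from the Hodge slopes.

\begin{proof}[Proof of Theorem \ref{T:B}]
(1) {\em The polytope.}
Let $v_1,\ldots,v_4$ be the nonzero vertices in the order listed. A point $u\in\Z^4$ equals $\sum\lambda_iv_i$ with
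$$
\lambda_4=\frac{u_4}3,\qquad\lambda_3=\frac{3u_3-u_4}{15},\qquad\lambda_1=u_1+\lambda_3,\qquad\lambda_2=u_2+\lambda_3,
$$
and $w(u)=\sum\lambda_i$ on $S$. The points $h_i=(0,0,1,i)$, for $i=0,1,2$, have weights $\frac9{15},\frac{11}{15},\frac{13}{15}$. The lattice points with all $\lambda_i\in[0,1)$ are
$$
\nu h_0,\qquad\nu h_0+h_1,\qquad\nu h_0+h_2\qquad(0\leq\nu\leq4).
$$
So the $v_i$ and the $h_i$ generate $S$. All seven have weight $>1/2$, so they are the only nonzero lattice points of $\Delta$. Thus $J=\{\0,h_0,h_1,h_2\}$ and (Z) holds. By \eqref{E:HP} the Hodge slopes are the weights of the fifteen points above:
\begin{equation}\label{E:slopes}
\tfrac1{15}\,(0,\ 9,\ 11,\ 13,\ 18,\ 20,\ 22,\ 27,\ 29,\ 31,\ 36,\ 38,\ 40,\ 47,\ 49).
\end{equation}
All but the first are at distance at least $\frac1{30}$ from $\frac12\Z$.

(2) {\em Normalization.}
Let $p\equiv-1\bmod15$. Since $\det(v_1,\ldots,v_4)=15$ is prime to $p$, every $\bar f$ with Newton polytope $\Delta$ is regular. Extending the field, rescaling the variables and deleting the constant term do not change $\NP(\bar f)$. So we may take
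$$
\bar f=f_0+x_3(a_0+a_1x_4+a_2x_4^2),\qquad f_0=x_1+x_2+\frac{x_3^5}{x_1x_2}+x_3x_4^3 .
$$
The points $(a_0,a_1,a_2)$ of odd degree over $\F_p$ are Zariski dense. By Theorem \ref{T:basic}(3) the lowest polygon is attained at one of them. It therefore suffices to treat $\bar f$ over $\F_q$ with $q=p^a$ and $a$ odd.

Every polynomial of this form changes sign under $x\mapsto(-x_1,-x_2,-x_3,x_4)$. Hence all its sums $S_m^*$ are real, and the polynomial $L^*(\bar f;T)^{-1}=\prod_{i=1}^{15}(1-\alpha_iT)$ has real coefficients. Put $\rho(\bar f)=\prod\alpha_i\in\R^*$.

(3) {\em The sign at $f_0$.}
Expanding each of the four terms of $f_0$ in multiplicative characters gives, over $\F_p$,
$$
S_m^*(f_0)=\sum_{\chi^{15}=1}\mathfrak g(\chi)^3\mathfrak g(\chi^{-5}).
$$
Here $\chi$ is a character of $\F_{p^m}^*$ and $\mathfrak g(\chi)=\sum_{x\neq0}\chi(x)\psi(\Tr x)$, so $\mathfrak g(1)=-1$. For odd $m$ only $\chi=1$ occurs, and $S_m^*=1$.

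For $m=2$, a character $\chi\neq1$ in the sum is trivial on $\F_p^*$. Summing over cosets of $\F_p^*$ gives $\mathfrak g(\chi)=p\chi(z)$, where $z\neq0$ has trace $0$. Since $z^2\in\F_p$ and $\chi$ has odd order, $\mathfrak g(\chi)=p$. By the Hasse--Davenport relation, $-\mathfrak g(\chi)=(-p)^{m/2}$ for all even $m$ and $\chi\neq1$. For even $m$ we get $S_m^*=1+4(-p^3)^{m/2}+10p^{2m}$. Hence
$$
L^*(f_0/\F_p;T)^{-1}=(1-T)(1+p^3T^2)^2(1-p^4T^2)^5 .
$$
Over $\F_q$ this gives $\rho(f_0)=(-p^{26})^a<0$.

(4) {\em The sign is constant.}
Consider the pencil $f_s=f_0+s(\bar f-f_0)$, its Artin--Schreier sheaf $\cL$ on $\G_m^4\times\A^1$, and the projection $\pi$ to $\A^1$. By Theorem \ref{T:basic}(1), $R^i\pi_!\cL=0$ for $i\neq4$, and all stalks of $\cF=R^4\pi_!\cL$ have dimension $15$. Over $\bar\F_q$ we have
$$
H^0_c(\A^1,\cF)=H^4_c(\G_m^4\times\A^1,\cL)=0,
$$
because $\G_m^4\times\A^1$ is smooth and affine of dimension $5$. So $\cF$ has no sections with finite support. Having constant rank, it is lisse.

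The geometric monodromy group of $\det\cF$ is finite \cite[1.3.4]{Del80}. It is a $p$-group, since $\A^1$ over $\bar\F_q$ has no nontrivial cyclic \'etale cover of degree prime to $p$. The ratio $\rho(\bar f)/\rho(f_0)$ of the Frobenius determinants at $s=1$ and $s=0$ lies in this group. It is thus a real root of unity of odd order, and so equals $1$. Hence $\rho(\bar f)<0$.

(5) {\em Conclusion.}
The nonreal $\alpha_i$ occur in conjugate pairs with positive product. So some $\alpha_i$ is real and negative. By Theorem \ref{T:basic}(2) it is $-q^{e/2}$ with $e\in\Z$.

By \eqref{E:slopes} and Theorem \ref{T:basic}(1), at most one reciprocal root is a $p$-adic unit. Modulo the maximal ideal we have $\sum\alpha_i=S_1^*(\bar f)\equiv(q-1)^4\equiv1$. So there is exactly one unit root, and it is not $-1$. Thus $e>0$, and for some $\nu\geq2$ the $\nu$-th slope of $\NP(\bar f)$ lies in $\frac12\Z$. It differs from the $\nu$-th Hodge slope by at least $\frac1{30}$. The nonnegative function $\NP(\bar f)-\HP(\Delta)$ is therefore at least $\frac1{30}$ at $\nu-1$ or at $\nu$.
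\end{proof}

\begin{remark}
\begin{enumerate}
\item
If $J$ need not contain every point of weight $<1$, then (B) fails already for $n=2$. The same proof applies to $x^3+xy^3+x(a_0+a_1y+a_2y^2)$ with $p\equiv-1\bmod9$. The Hodge slopes are $\frac19(0,3,5,6,7,8,10,11,13)$, and step (3) gives $(1-T)(1+pT^2)(1-p^2T^2)^3$.
\item
The argument of \cite{Zhu12} breaks down in its Theorem 4.3(2), which asserts that the generic minors $d_k$ have $p$-adic order $O(1/p)$. Its proof selects one monomial from each matrix entry, and finds a term occurring only once in the determinant of the selected monomials. This does not prevent cancellation against terms involving the other monomials. For the simplex and primes of Theorem \ref{T:B}, Lemma \ref{L:polygon} shows that every $\bar f$ has $\ord_pd_k(\bar f)\geq\frac1{480}$ for some $k\leq4$.
\end{enumerate}
\end{remark}

\subsection{Failure of (A)}

\begin{proof}[Proof of Theorem \ref{T:A}]
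Here $\Delta$ has vertices $\0,(4,0),(4,16)$, and $w(u)=u_1/4$. The points $(1,0),\ldots,(1,4)$ generate $S$, so (Z) holds. Every member is regular in odd characteristic.

Let $p\equiv3\bmod16$ with $p>3$, and let $\bar f$ be a member of \eqref{E:familyA} over $\F_{p^2}$. We use Section \ref{SS:trace} with $D=4$. Then $\M=(t^{(p-1)r_1}m_{rs})$ and
$$
F\equiv E(e_{(4,0)})\,E(e_{(4,16)})\Bigl(1+t^2\sum_\nu\hat b_\nu e_{(2,\nu)}\Bigr)\pmod{t^3},
$$
where $b_\nu=0$ for $\nu\notin\{1,3,5,7\}$.

Let $r=(1,i)$ and $s=(1,j)$ with $0\leq i,j\leq4$. Then $m_{rs}$ is the coefficient of $e_{(p-1,\,pi-j)}$ in $F$. Since $p-1\equiv2\bmod4$, a contribution modulo $t^3$ must use some $b_\nu$, with $\nu\equiv3i-j\bmod16$. As $-4\leq3i-j\leq12$, this forces $\nu=3i-j$. With $l=(p-3)/16$ we obtain
$$
m_{rs}\equiv t^2\kappa_i\hat b_{3i-j}\pmod{t^3},\qquad\kappa_i=\frac1{(il)!\,((4-i)l)!}\in\Z_p^* .
$$

The row $r=\0$ of $\M$ is $(1,0,0,\ldots)$ and contributes the factor $1-T$ to $C(T)$. Delete that row and column. What remains is divisible by $t^{p+1}$; divide by $t^{p+1}$ and reduce modulo $t$. The rows with $r_1\geq2$ become zero, because $2(p-1)>p+1$. In the block $r_1=s_1=1$, the rows $i=0$ and $i=4$ are zero. So the Fredholm determinant of the reduced matrix involves only the block $1\leq i,j\leq3$, which is
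$$
N=\begin{pmatrix}0&\kappa_1b_1&0\\ \kappa_2b_5&0&\kappa_2b_3\\ 0&\kappa_1b_7&0\end{pmatrix}.
$$
A direct computation gives
$$
\det(1-TN^\sigma N)=(1-hT)(1-h^pT),\qquad h=\kappa_1\kappa_2\,(b_1b_5^p+b_7b_3^p).
$$
Hence the second slope of $C(T)$ equals $\frac{p+1}{4(p-1)}$ if $h\neq0$, and is larger if $h=0$. By \eqref{E:trace}, $C(T)$ and $\NP(\bar f)$ have the same slopes below $1$. Members with $h\neq0$ exist, so $h=0$ implies $\NP(\bar f)\neq\GNP(\A_V^J,\bar\F_p)$.

Now let $K=\Q(\sqrt{-1})$, with conjugation $b\mapsto b'$. Consider the members $f$ over $K$ with $b_3\neq0$ and
$$
b_7=-b_1b_5'/b_3'.
$$
They are Zariski dense in the family, because the pairs $(b,b')$ with $b\in K$ are Zariski dense in $\A^2$. A prime $p\equiv3\bmod16$ is inert in $K$, and conjugation reduces to the $p$-th power map of $\F_{p^2}$. So each such $f$ has $h=0$ at all large primes $p\equiv3\bmod16$.
\end{proof}

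\end{document}
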